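# Deciding initial limit Datalog by finite quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cathcart Burn, Ong, Ramsay and Wagner proved that satisfiability is decidable for *initial limit Datalog*, a class of higher-order constrained Horn clauses. We give a short, self-contained proof of their theorem, under the same hypotheses. It shows that a satisfiable problem stays satisfiable when the background structure is collapsed to a suitable finite, definable quotient. Over a finite background, satisfiability can be settled by exhaustive search, so no special class of higher-order models has to be constructed, enumerated or model checked.

## I. Introduction

*Constrained Horn clauses* are Horn clauses whose bodies may contain assertions about a fixed background structure. Their satisfiability is undecidable even over linear integer arithmetic. Kaminski et al. [2] recovered decidability with the *limit* restriction, under which a predicate has at most one numeric argument and is closed upwards (or downwards) in it.

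Cathcart Burn, Ong, Ramsay and Wagner [1] carried this restriction to higher-order logic. They also replaced the integers by any preordered structure $W$ with a decidable theory and definable upsets. The resulting language is undecidable in general. Their main theorem says that it is decidable when the types are *initial*: roughly, whatever a predicate receives before its $W$-argument must have lower order than the resulting partial application.

**Example I.1 (Three integers suffice).** Let $W=\mathbb Z$, with predicates $\mathrm{Big}:W\to o$ and $\mathrm{Next}:W\to(W\to o)\to o$. Consider the clauses

$$
\begin{aligned}
\mathrm{Big}\;x&\leftarrow x\ge5 & \mathrm{Big}\;x&\leftarrow y\le x\wedge \mathrm{Big}\;y\\
\mathrm{Next}\;x\;f&\leftarrow x\ge y+1\wedge f\;y\qquad & \mathrm{Next}\;x\;f&\leftarrow y\le x\wedge\mathrm{Next}\;y\;f\\
\bot&\leftarrow x\le5\wedge\mathrm{Next}\;x\;\mathrm{Big}
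\end{aligned}
$$

Collapse $\mathbb Z$ to the three points $a=(-\infty,4]$, $b=\{5\}$ and $c=[6,\infty)$, and let a constraint hold of some points if it holds of some members of them. The clauses still have a model: let $\mathrm{Big}$ be $\{b,c\}$, and let $\mathrm{Next}\;k\;f$ hold iff $k=c$ or $f(a)=1$. We shall see that this finite model certifies satisfiability over $\mathbb Z$.

### Contributions

*(i) Finite certificates.* Every satisfiable initial limit Datalog problem has a certificate like the one in Example I.1 (Proposition III.7).

*(ii) A simpler proof of decidability.* The proof in [1], the only earlier one we know, rests on *entwined structures*. These are towers of non-standard frames in which the meaning of each type depends on the meanings chosen for predicates of lower order. One must show that they are well defined and recursively enumerable, that every model yields one, and that model checking them is decidable. The argument also imports the refutational completeness of higher-order resolution [3]. Our proof of the same result (Theorem III.3) uses neither non-standard frames nor resolution, and imports no theorem.

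### Finite quotients

We work with the variable-free atoms derivable from the clauses. Fixing all arguments of a predicate except the one of type $W$ leaves an upset of $W$, which we call a *slice*. The proof then has three steps.

1. Terms that hold of the same arguments are interchangeable everywhere.
2. Hence, for initial types, there are only finitely many slices.
3. Identifying elements that lie in the same slices creates no new consequences.

Step 1 is a known extensionality property [4], which we reprove. Step 2 is a syntactic form of the counting argument of [1]. Step 3 takes the place of entwined structures. The induction on order now serves only to show that a certificate exists, and the algorithm never refers to it.

*Outline.* Sec. II fixes notation and describes derivations. Sec. III proves the theorem, Sec. IV illustrates the proof, and Sec. V discusses its sources. The appendix proves the form of Herbrand's theorem that we use.

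## II. Technical preliminaries

### A. Relational higher-order logic

The *individual types* are $S$ and $W$. A *relational type* has the form $\sigma_1\to\cdots\to\sigma_n\to o$, where $n\ge0$ and each *argument type* $\sigma_i$ is individual or relational. The types $S$, $W$ and $o$ have order $0$, and
$$\operatorname{order}(\sigma\to\rho)=\max(\operatorname{order}(\sigma)+1,\ \operatorname{order}(\rho)).$$
(This is the usual order, as used in the examples and proofs of [1]. The formula printed in its preliminaries counts arguments instead.)

Fix finitely many *predicate symbols*, each of relational type. *Terms* are built from these and from variables by well-typed application. An *atom* is a term of type $o$. No application has individual type.

The semantics is the standard one. The types $S$ and $W$ denote nonempty sets, $o$ denotes $\{0,1\}$, and arrow types denote full function spaces.

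### B. Higher-order constrained Horn clauses

Following [1], [6], a *clause* $C$ has one of the forms
$$X\,\bar x\leftarrow\varphi_C\wedge B_1\wedge\cdots\wedge B_m\qquad\text{or}\qquad\bot\leftarrow\varphi_C\wedge B_1\wedge\cdots\wedge B_m .$$
Here $X$ is a predicate symbol, the variables $\bar x$ are distinct, and the $B_i$ are atoms. The *constraint* $\varphi_C$ is a conjunction of atomic formulas about a fixed first-order structure $\mathcal A$ with sorts $S$ and $W$. Variables are universally quantified. They may have any type and need not occur in the head.

Fix a finite set $\Gamma$ of clauses, and let $\bar y_C$ list all individual variables of $C$ without repetition. We shall interpret $\Gamma$ over structures other than $\mathcal A$.

**Definition II.1.** A *background* $\mathcal K$ consists of disjoint nonempty sets interpreting $S$ and $W$ and, for each $C\in\Gamma$, a set $R_C^{\mathcal K}$ of tuples of values for $\bar y_C$. We call $\Gamma$ *$\mathcal K$-satisfiable* if it has a model over these sets when each $\varphi_C$ is read as $\bar y_C\in R_C^{\mathcal K}$. A *homomorphism* $\mathcal K\to\mathcal K'$ is a sort-preserving map sending each $R_C^{\mathcal K}$ into $R_C^{\mathcal K'}$.

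We regard $\mathcal A$ as the background in which $R_C$ is the set of solutions of $\varphi_C$. If $\mathcal K$ is finite, then every type denotes a finite set, so $\mathcal K$-satisfiability is decidable by exhaustive search.

### C. Ground derivations

The *constants* over $\mathcal K$ are the predicate symbols, the elements of $\mathcal K$, and a new symbol $\top_\rho$ for each relational type $\rho$. *Ground terms* are built from constants by well-typed application. There are two kinds of *ground instance*:

- $C\theta$ with its constraint deleted, where $C\in\Gamma$ and $\theta$ substitutes ground terms for the variables of $C$, with $\theta(\bar y_C)\in R_C^{\mathcal K}$;
- any result of substituting ground terms in a clause $\top_\rho\,\bar x\leftarrow\mathit{true}$.

A ground atom, or $\bot$, is *derivable over $\mathcal K$* if it is the head of a ground instance whose body atoms are all derivable. This definition is inductive, so derivations are finite trees.

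**Theorem II.2 (Herbrand property).** *$\Gamma$ is $\mathcal K$-unsatisfiable if and only if $\bot$ is derivable over $\mathcal K$.*

This is a variant of a result of Ong and Wagner [3] and holds for arbitrary clauses. The appendix gives a short direct proof.

## III. Initial limit Datalog

We take the hypotheses and the language from [1].

**Assumption III.1.** The set $W$ carries a structure with a decidable first-order theory. Its signature contains a preorder $\le$, and each upset of $\le$ is defined by a formula. The set $S$ is finite. The structure $\mathcal A$ consists of the structure on $W$, equality on $S$, and a name for each element of $S$.

The theory of $\mathcal A$ is then decidable too: expand the quantifiers over $S$ and evaluate the equations between its elements.

**Definition III.2.** A type $\sigma_1\to\cdots\to\sigma_n\to o$ is *initial* if

- (O1) $\sigma_j=W$ for at most one $j$;
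- (O2) if $\sigma_j=W$ and $i<j$, then $\operatorname{order}(\sigma_i)<\operatorname{order}(\sigma_j\to\cdots\to\sigma_n\to o)$;
- (O3) every relational $\sigma_i$ is initial.

It is *active* if some $\sigma_j$ is $W$. The set $\Gamma$ is an *initial limit Datalog problem* if all predicate symbols have initial types and, for each $X$ of active type, $\Gamma$ contains the *limit clause*
$$X\,\bar z\,x\,\bar z'\leftarrow y\le x\wedge X\,\bar z\,y\,\bar z'.$$

**Theorem III.3 (Decidability [1]).** *Under Assumption III.1, it is decidable whether a given initial limit Datalog problem is $\mathcal A$-satisfiable.*

Fix such a problem $\Gamma$. Ground terms are over $\mathcal A$ unless we say otherwise, and $H$ is the set of everything derivable over $\mathcal A$. For ground terms $M,N$ of the same relational type, write $M\equiv N$ if
$$M\,\bar P\in H\iff N\,\bar P\in H$$
for all ground $\bar P$ that make these terms atoms. At type $S$, let $\equiv$ be equality.

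**Lemma III.4 (Replacement).** *If $M\equiv N$, then replacing an occurrence of $M$ by $N$ in a ground atom does not affect membership of $H$.*

*Proof.* We may assume that $M$ and $N$ have relational type. Let $z$ be a variable of that type, and write $A[M]$ for $A[M/z]$. By symmetry, it is enough to show that $A[M]\in H$ implies $A[N]\in H$ for every atom $A$ built from constants and $z$. We use induction on the height of a derivation of $A[M]$.

*Case 1: $A=X\,\bar L$ with $X$ a constant.* The derivation ends with an instance $C\theta$, where $C$ has head $X\,\bar x$ and $\theta(\bar x)=\bar L[M]$. As the variables $\bar x$ are distinct, there is a substitution $\theta'$ that sends $\bar x$ to $\bar L$ and otherwise agrees with $\theta$. Any $L_i$ of individual type is a constant, so $\theta'$ and $\theta$ agree on all individual variables. Hence $(C\theta')[N]$ is a ground instance, with head $A[N]$. For each body atom $B$ of $C$, the atom $(B\theta')[M]=B\theta$ has a shorter derivation, so $(B\theta')[N]\in H$ by induction. Thus $A[N]\in H$.

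*Case 2: $A=z\,\bar L$.* The atom $A'=M\,\bar L$ is headed by a constant, and $A'[M]=A[M]$. Case 1, applied to the same derivation, gives $M\,(\bar L[N])\in H$. Since $M\equiv N$, we obtain $A[N]=N\,(\bar L[N])\in H$. ∎

A *slice* of a predicate symbol $X$ of active type is a set
$$\{w\in W\mid X\,\bar P\,w\,\bar Q\in H\}$$
with $\bar P,\bar Q$ ground. By the limit clause, every slice is an upset and is therefore definable.

**Lemma III.5 (Finiteness).** *There are only finitely many slices.*

*Proof.* Call a type other than $W$ *small* if its ground terms fall into finitely many $\equiv$-classes. The type $S$ is small. By Lemma III.4:

> (∗) If all argument types of $X$ other than $W$ are small, then $X$ has finitely many slices.

By (O3), it therefore suffices to show that every initial type $\rho$ is small. We use induction on $n=\operatorname{order}(\rho)$.

The argument types of $\rho$ other than $W$ are $S$ or initial of order below $n$, so they are small. Choose finitely many representatives for each. By Lemma III.4, the class of a ground term $M:\rho$ is determined by its behaviour when its arguments other than the $W$-argument are representatives. If $\rho$ is not active, this behaviour is a truth table of fixed finite size, and we are done.

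If $\rho$ is active, the behaviour is a table of fixed finite size whose entries are the sets
$$\{w\in W\mid M\,\bar P\,w\,\bar Q\in H\}.$$
We show that the entries come from a finite collection independent of $M$. Write $M=X\,\bar L$, with $X:\bar\tau\to\rho$ a constant. If $X$ is one of the symbols $\top$, every entry is $W$. Otherwise $X$ is a predicate symbol and every entry is a slice of $X$.

In the latter case, the types $\bar\tau$ stand to the left of the $W$ in $\rho$. By (O1)–(O3) for the type of $X$, each is $S$ or initial of order below $n$, and hence small. The remaining argument types of $X$ are those of $\rho$. So $X$ has finitely many slices by (∗). There are finitely many predicate symbols, so $\rho$ is small. ∎

Write $w\sim w'$ if $w$ and $w'$ belong to the same slices. By Lemma III.5, $\sim$ has finitely many classes. Each is a finite Boolean combination of slices, and so is definable.

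Let $q$ send each $w\in W$ to its class and fix $S$ pointwise. Let $\mathcal Q$ be the finite background on $S$ and $W/{\sim}$ with $R_C^{\mathcal Q}=q(R_C^{\mathcal A})$. Then $q:\mathcal A\to\mathcal Q$ is a surjective homomorphism. We apply homomorphisms to ground terms by applying them to each individual in the term, and let them fix $\bot$.

**Lemma III.6 (Lifting).** *Let $A$ be a ground atom or $\bot$. If $q(A)$ is derivable over $\mathcal Q$, then $A\in H$.*

*Proof.* We first show:

> (†) If $A'\in H$ and $q(A')=q(A)$, then $A\in H$.

One passes from $A'$ to $A$ by finitely many steps, each replacing one occurrence of some $w$ by some $w'\sim w$. That occurrence is the last argument of a subterm $X\,\bar P\,w$ with $X$ a constant. We have $X\,\bar P\,w\equiv X\,\bar P\,w'$: this is trivial if $X$ is a symbol $\top$, and otherwise holds by the definition of $\sim$. So each step preserves membership of $H$, by Lemma III.4.

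Now use induction on the derivation of $q(A)$, which ends with an instance $C\theta$ over $\mathcal Q$. There is an instance $C\theta'$ over $\mathcal A$ with $q\circ\theta'=\theta$. Indeed, if $C\in\Gamma$, then $\theta(\bar y_C)$ has a preimage in $R_C^{\mathcal A}$ by the definition of $\mathcal Q$. All other values of $\theta$, including those for a $\top$-clause, can be lifted arbitrarily because $q$ is surjective.

By induction, the body atoms of $C\theta'$ lie in $H$. Hence so does its head $A'$. Since $q(A')=q(A)$, (†) gives $A\in H$. ∎

Call a map from $\mathcal A$ to a finite background *definable* if each of its fibres is first-order definable in $\mathcal A$.

**Proposition III.7 (Finite certificates).**

1. *$\Gamma$ is $\mathcal A$-unsatisfiable iff it is $\mathcal K$-unsatisfiable for some finite $\mathcal K$ with a homomorphism $\mathcal K\to\mathcal A$.*
2. *$\Gamma$ is $\mathcal A$-satisfiable iff it is $\mathcal K$-satisfiable for some finite $\mathcal K$ with a definable homomorphism $\mathcal A\to\mathcal K$.*

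*Proof.* By Theorem II.2, unsatisfiability means derivability of $\bot$. A homomorphism sends ground instances to ground instances, and hence derivations of $\bot$ to derivations of $\bot$. This gives both "if" directions.

For "only if" in (1), take a derivation of $\bot$ over $\mathcal A$. Let $\mathcal K$ be the restriction of $\mathcal A$ to the finitely many individuals occurring in its substitutions, together with one element of each sort. The same derivation is valid over $\mathcal K$, and the inclusion is a homomorphism.

For "only if" in (2), take $q:\mathcal A\to\mathcal Q$ and apply Lemma III.6 to $\bot$. ∎

*Proof of Theorem III.3.* Enumerate all pairs consisting of a finite background $\mathcal K$ and a family of formulas $\psi_k(x)$, one of the appropriate sort for each element $k$ of $\mathcal K$. For each pair, decide by exhaustive search whether $\Gamma$ is $\mathcal K$-satisfiable.

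If it is not, test in $\mathcal A$ the sentence
$$\exists (x_k)_{k\in\mathcal K}\ \bigwedge_{C\in\Gamma}\ \bigwedge_{(k_1,\dots,k_r)\in R_C^{\mathcal K}}\varphi_C(x_{k_1},\dots,x_{k_r}).$$
It says that a homomorphism $\mathcal K\to\mathcal A$ exists. If it holds, answer *unsatisfiable*.

If $\Gamma$ is $\mathcal K$-satisfiable, test whether each element of $\mathcal A$ satisfies exactly one $\psi_k$ of its sort, and whether
$$\bigwedge_{C\in\Gamma}\ \forall y_1\cdots y_r\,\Big(\varphi_C(y_1,\dots,y_r)\to\bigvee_{(k_1,\dots,k_r)\in R_C^{\mathcal K}}\ \bigwedge_{i=1}^r\psi_{k_i}(y_i)\Big),$$
where $y_1,\dots,y_r$ is the list $\bar y_C$. Together these say that the $\psi_k$ define a homomorphism $\mathcal A\to\mathcal K$. If both hold, answer *satisfiable*.

Each test is a first-order sentence about $\mathcal A$, so it can be decided. By Proposition III.7, any answer given is correct, and some pair produces an answer. ∎

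**Remark III.8.** The algorithm does not compute $H$ or the slices. It only needs formulas for the classes of $\sim$ to exist. The limit clauses were used solely to make the slices definable. Since downsets are complements of upsets, the proof also covers downward limit clauses.

## IV. Examples

### A. An initial problem

In Example I.1, a ground term of type $W\to o$ is either $\mathrm{Big}$ or headed by a symbol $\top$. The only slice of $\mathrm{Big}$ is $[5,\infty)$. The slices of $\mathrm{Next}$ are $[6,\infty)$, for the argument $\mathrm{Big}$, and $\mathbb Z$, for every other argument. The classes of $\sim$ are thus exactly the points $a,b,c$. Although $f$ ranges over uncountably many sets in the standard semantics, ground terms name only two of them.

### B. The role of initiality

Exchange the arguments of $\mathrm{Next}$, so that its type becomes $(W\to o)\to W\to o$. This violates (O2). The terms
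$$\mathrm{Big},\quad\mathrm{Next}\;\mathrm{Big},\quad\mathrm{Next}\,(\mathrm{Next}\;\mathrm{Big}),\quad\dots$$
now all have type $W\to o$. They give the slices $[5,\infty),[6,\infty),[7,\infty),\dots$, so Lemma III.5 fails. Nesting of this kind underlies the undecidability result of [1].

## V. Related work and further directions

*a) Limit Datalog.* The limit restriction comes from [2], and Theorem III.3 from [1]. We keep two ideas of the original proof. One is to search simultaneously for evidence of satisfiability and of unsatisfiability. The other is that initiality bounds, order by order, the number of relevant values of each type. In [1] this bound is built into the candidate models. Here it is a property of the single set $H$, and the candidates are ordinary finite backgrounds.

*b) Ground semantics and extensionality.* Bezem [4] studied higher-order logic programs through their ground instances and proved that the least model is extensional. Lemma III.4 is that property in the presence of constraints; see also the monotonicity theorem recalled in [7]. Our proof of it follows the pattern of Milner's context lemma [5].

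Theorem II.2 is a form of the completeness of the first-order translation in [3], and is related to defunctionalisation [8]. Its proof uses a logical relation between semantics and syntax, a technique due to Plotkin (see [9]). The definition of the model there parallels the one by which [1] turns a standard model into an entwined one.

*c) Finite abstractions.* Collapsing a domain along finitely many formulas is predicate abstraction [10], which was applied to higher-order programs in [11]. Proposition III.7(2) says that abstraction by unary predicates is complete for initial limit Datalog. Ong and Wagner [3] had already decided a different class, a Bernays–Schönfinkel–Ramsey fragment with restricted arithmetic, by reduction to finite backgrounds.

*Future directions.* Like the original argument, ours gives no complexity bound. For a particular background such as linear integer arithmetic, a computable bound on the size of a smallest certificate would give one. It is also asked in [1] which other restrictions on types give decidability. Since (O2) is used only in Lemma III.5, any restriction that leaves finitely many slices will do.

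*Conclusion.* Unsatisfiability of an initial limit Datalog problem is witnessed by a finite substructure of the background, and satisfiability by a finite definable quotient. The background theory can recognise both kinds of witness, so the problem is decidable.

## Appendix: Supplementary material for Sec. II

*Proof of Theorem II.2.* Suppose that $\Gamma$ has a model over $\mathcal K$. Let each individual denote itself and each $\top_\rho$ the constantly true relation. Every ground instance is then true, so everything derivable is true. Hence $\bot$ is not derivable.

Conversely, suppose that $\bot$ is not derivable. We relate semantic values $d$ to ground terms $M$ of the same type, by induction on the type.

- At an individual type, $d\lhd M$ means that $M$ is $d$.
- At type $\sigma_1\to\cdots\to\sigma_n\to o$, it means that $M\,\bar N$ is derivable whenever $\bar e\lhd\bar N$ componentwise and $d\,\bar e=1$.

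Interpret each predicate symbol $X$ by
$$X^{\mathcal B}\,\bar e=1\iff X\,\bar N\text{ is derivable for all }\bar N\text{ with }\bar e\lhd\bar N.$$
Three facts are immediate from these definitions:

- $X^{\mathcal B}\lhd X$;
- $d\lhd\top_\rho$ for every $d$ of relational type $\rho$;
- if $d\lhd M$ and $e\lhd N$, then $d\,e\lhd M\,N$, whenever the applications are well typed.

By the first and third, if a valuation $\alpha$ and a substitution $\theta$ satisfy $\alpha(x)\lhd\theta(x)$ for every variable of a term $T$, then the value of $T$ under $\mathcal B$ and $\alpha$ is related to $T\theta$.

To see that $\mathcal B$ is a model, let $\alpha$ satisfy the body of some $C\in\Gamma$, including its constraint. Let $\bar x$ be the variables in the head of $C$ (none if the head is $\bot$), and take any $\bar N$ with $\alpha(\bar x)\lhd\bar N$. Let $\theta$ send $\bar x$ to $\bar N$, every other individual variable $y$ to $\alpha(y)$, and every other relational variable to the $\top$ of its type.

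Then $\alpha(x)\lhd\theta(x)$ for every variable $x$ of $C$. In particular $\theta(\bar y_C)=\alpha(\bar y_C)\in R_C^{\mathcal K}$, so $C\theta$ is a ground instance. Each body atom $B$ has value $1$, so $1\lhd B\theta$, which says that $B\theta$ is derivable. The head of $C\theta$ is therefore derivable. It cannot be $\bot$, so it has the form $X\,\bar N$. As $\bar N$ was arbitrary, $X^{\mathcal B}\,\alpha(\bar x)=1$. Thus $\mathcal B$ satisfies $C$. ∎
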